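# Sturmian stripes in the neutral Falicov–Kimball model in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of the neutral Falicov–Kimball model on $\mathbb Z^d$, $d\ge2$, for all densities between $1/3$ and $2/3$ and all couplings above a threshold that depends only on $d$. They are diagonal stripes arranged according to a mechanical word, and they form a complete devil's staircase. At rational densities the stripes persist at low temperature. For $d=2$ this settles two problems raised by Haller and Kennedy.

## 1. Introduction and main results

For $d\ge2$, $U>0$ and $\omega\in\{0,1\}^{\mathbb Z^d}$, let
$$(H_\omega\psi)(x):=-\sum_{|y-x|=1}\psi(y)-U\omega(x)\psi(x).$$
This is the one-electron Hamiltonian of the *Falicov–Kimball model* with *coupling* $U$. A site $x$ is *occupied* by an ion if $\omega(x)=1$, and *empty* otherwise.

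On the torus $\Lambda_L=(\mathbb Z/L\mathbb Z)^d$, let $N(\omega)$ be the number of ions. The *neutral energy* $E_L(\omega)$ is the sum of the $N(\omega)$ lowest eigenvalues of $H_\omega$. A translation invariant probability measure $\mu$ on $\{0,1\}^{\mathbb Z^d}$ has density and energy
$$\rho(\mu):=\mu\{\omega(0)=1\},\qquad e(\mu):=\lim_{L\to\infty}L^{-d}\int E_L\big(\omega|_{[0,L)^d}\big)\,d\mu .$$
We call $\mu$ a *ground state* of density $\rho$ if it attains $e_*(\rho):=\min\{e(\mu):\rho(\mu)=\rho\}$.

The *mechanical words* of density $\rho$, which are Sturmian for $\rho\notin\mathbb Q$, are
$$w_{\rho,\theta}(n):=\lfloor (n+1)\rho+\theta\rfloor-\lfloor n\rho+\theta\rfloor,\qquad n\in\mathbb Z .$$
A word $w\in\{0,1\}^{\mathbb Z}$ and a vector $s\in\{1\}\times\{\pm1\}^{d-1}$ define the *stripe configuration* $w^s(x):=w(s\cdot x)$. For $\theta$ uniform in $[0,1)$, let $\nu_\rho$ be the law of $w_{\rho,\theta}$ and $\mu_{\rho,s}$ the law of $w^s_{\rho,\theta}$. For rational $\rho=p/q$, always in lowest terms, the configurations $w^s_{\rho,\theta}$ form a finite set $\mathcal G_\rho$.

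**Theorem 1.1.** *For every $d\ge2$ there is $U_0=U_0(d)$ such that the following holds for all $U\ge U_0$ and all $\rho\in[\frac13,\frac23]$.*

(a) *The ground states of density $\rho$ are exactly the convex combinations of the measures $\mu_{\rho,s}$.*

(b) *If $\rho=p/q$ and $L\ge3q$ is a multiple of $q$, then the minimizers of $E_L$ with $N(\omega)=\rho L^d$ are exactly the elements of $\mathcal G_\rho$.*

The function $e_*$ is convex. The chemical potentials $h$ that select the density $\rho$ form the interval $I(\rho):=[e_*'(\rho-),e_*'(\rho+)]$. These intervals make up a complete devil's staircase.

**Theorem 1.2.** *Let $U\ge U_0$. For $\rho\in[\frac13,\frac23]$, the interval $I(\rho)$ has positive length if $\rho$ is rational and is a point otherwise. The union of the $I(\rho)$ over irrational $\rho\in[\frac13,\frac23]$ has Hausdorff dimension zero.*

At inverse temperature $\beta$, tracing out the electrons gives $\omega$ the weight
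$$e^{\beta(h+U/2)N(\omega)}\det\big(1+e^{-\beta(H_\omega+U/2)}\big).\tag{1.1}$$
This is the Boltzmann weight of an absolutely summable classical interaction, see Section 7. A *Gibbs state* is a DLR measure for that interaction.

**Theorem 1.3.** *Let $U\ge U_0$, let $\rho=p/q\in[\frac13,\frac23]$, and let $h$ be an interior point of $I(\rho)$. For all large $\beta$ and each $\eta\in\mathcal G_\rho$ there is a Gibbs state $P^\eta_\beta$ such that*
$$\sup_x P_\beta^\eta\{\omega(x)\ne\eta(x)\}\to0\qquad(\beta\to\infty).$$
*In particular, for $\rho\ne\frac12$ there are at least $2^{d-1}q$ distinct Gibbs states at low temperature.*

At density $\frac12$, the checkerboard ground state and its stability are due to Brandt–Schmidt [BS] and Kennedy–Lieb [KL]. For $d=1$, Lemberger [Le] found the ground state of density $p/q$ for $U$ above a threshold depending on $q$. A complete staircase for the chain was predicted in [MHY], and proving the staircase structure is listed as an open problem in [G].

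For $d=2$ and large $U$, the densities $\frac13,\frac14,\frac15$ were treated in [GJL, K1], and at low temperature in [MM]. Phase separation occurs at some densities below $\frac14$ [K2], so a restriction on the density is needed.

The closest earlier work is by Haller and Kennedy [HK]. They proved Theorem 1.1(b) for $d=2$, $p/q\in[\frac13,\frac25]$, $L\in4q\mathbb N$ and $U\ge U(q)$. They expected the result to extend up to density $\frac12$. They also left open the Peierls estimate and the existence of multiple Gibbs states for densities in $(\frac13,\frac25)$, and noted that for $d=3$ only the density $\frac12$ was understood. Theorems 1.1 and 1.3 answer both questions, in every dimension $d\ge 2$. Since $U_0$ is independent of $q$, they also give quasiperiodic ground states and infinitely many phases at a fixed coupling. We do not compute $U_0$, and we make no claim about densities outside $[\frac13,\frac23]$.

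The main difficulty is that a configuration of period $q$ is selected at order $U^{3-2q}$. At fixed $U$, no truncation of the perturbation series can therefore decide the problem. We proceed by

- cutting two chains and rejoining them crosswise. Band, Beckus and Loewy [BBL, Thm. 4.2, Lem. III.3] observed that this is a perturbation of rank two and trace zero. They used it to interlace the Floquet–Bloch eigenvalues of the Kohmoto model for all periods at once. We use the determinant of the same perturbation to find the sign of the change of a *sum* of eigenvalues, again for all periods at once;
- showing that the fourth order of the series forces stripes in every dimension, which extends the planar results of Kennedy [K1] and Watson [W];
- comparing all higher orders with an energy read along one lattice line. A reduction to one dimension also underlies [HK]. Reading along a line avoids having to assign a stripe direction to checkerboard regions.

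Section 2 introduces defects and the line energy. Section 3 proves Theorems 1.1 and 1.2 and a Peierls estimate, assuming two propositions. Section 4 treats the rank two perturbation, and Sections 5 and 6 prove the two propositions. Theorem 1.3 is proved in Section 7. Appendix I contains the facts on mechanical words that we use.

## 2. Closed walks, defects and the line energy

We assume $U\ge U_0(d)$ and enlarge $U_0$ finitely many times. Constants $C,c>0$ depend only on $d$ unless stated otherwise. We write $(T^x\omega)(y)=\omega(x+y)$, $\mu(f)=\int f\,d\mu$ and $B_r=\{x:|x|_1\le r\}$. For a shift invariant measure $\nu$ on $\{0,1\}^{\mathbb Z}$, the frequency of a finite word $u$ is $\nu[u]$.

We first recall the strong coupling expansion [Le, GJL]. A *closed walk* of length $|\gamma|=k\ge2$ is a sequence $\gamma=(x_1,\dots,x_k)$ in which cyclically consecutive sites are neighbours. Let $\mathcal C$ consist of the two circles of radius $U/4$ about $0$ and $-U$. The hopping term has norm at most $2d$. Hence exactly $N(\omega)$ eigenvalues lie inside the second circle, and the others lie inside the first.

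Expand $\log\det(z-H_\omega)$ in the hopping term and integrate by parts. For $\phi$ holomorphic on the two closed discs, this gives
$$\operatorname{tr}\phi(H_\omega)=\sum_x\phi(-U\omega(x))+\sum_\gamma\frac1{2\pi i|\gamma|}\oint_{\mathcal C}\phi'(z)\prod_{i=1}^{|\gamma|}\frac{1}{-z-U\omega(x_i)}\,dz.\tag{2.1}$$
Taking $\phi(z)=z$ near $-U$ and $\phi=0$ near $0$ yields
$$E_L(\omega)=-UN(\omega)+\sum_\gamma W(\gamma,\omega),\qquad W(\gamma,\omega)=\frac{(-1)^m}{k\,U^{k-1}}\binom{k-2}{m-1}.\tag{2.2}$$
Here $k=|\gamma|$ and $m=\sum_i\omega(x_i)$, and $W=0$ if $m\in\{0,k\}$. The same formula holds on a finite path with hopping amplitude $t\le d$, with $W$ multiplied by $t^k$.

Put $f_0:=-U\omega(0)$. For even $k\ge2$, let $f_k(\omega)$ be the sum of $W(\gamma,\omega)$ over the closed walks in $\mathbb Z^d$ of length $k$ with $x_1=0$. It depends only on $\omega|_{B_{k/2}}$. With $f:=\sum_kf_k$ we have
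$$\|f_k\|_\infty\le U\Big(\frac{4d}U\Big)^k,\qquad \Big|E_L(\omega)-\sum_{x\in\Lambda_L}f(T^x\omega)\Big|\le2L^dU\Big(\frac{4d}U\Big)^L.\tag{2.3}$$
The second bound holds because a walk winding around the torus has length at least $L$. Consequently $e(\mu)=\mu(f)$.

For $k\ge2$ we have $f_k(1-\omega)=f_k(\omega)$. We refer to this as *particle-hole symmetry*.

**Definition 2.1.** A *defect* of $\omega$ is one of the following:

1. a pair of neighbouring occupied sites;
2. a unit square with four empty corners;
3. three consecutive empty sites on a line parallel to an axis.

We write $D_1,D_2,D_3$ for the expected numbers of these defects per site under $\mu$, and $D(\mu):=D_1+D_2+D_3$.

The *line word* of $\omega$ is $w_\omega(n):=\omega(ne_1)$.

**Lemma 2.2.** *Let $r\in\mathbb N$. If $B_{10r}$ contains no defect, then $\omega=w_\omega^s$ on $B_r$ for some $s$. In particular, a configuration without defects is a stripe configuration.*

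*Proof.* Call an empty site with an empty neighbour a *wall site*. All wall sites used below lie in $B_{4r+2}$, so no defect lies within distance two of them.

Let $x$ and $x+u$ be empty, where $u=\pm e_i$. Then $x-u$ is occupied. For $j\ne i$, each of the two unit squares in the $(i,j)$-plane that contain $x$ and $x+u$ has exactly one ion. These two ions cannot both be neighbours of $x$, or both of $x+u$, since this would leave three empty sites in a row. So for one choice of $v=\pm e_j$, the sites $x-v$ and $x+u+v$ are occupied, while $x+v$ and $x+u-v$ are empty.

Thus a wall site $x$ has exactly one empty neighbour $x+\sigma_i(x)e_i$ on each axis. This defines $\sigma(x)\in\{\pm1\}^d$. The same argument shows that each of these neighbours is a wall site with vector $-\sigma(x)$. Hence a step $\sigma_ie_i-\sigma_je_j$ leads from a wall site with vector $\sigma$ to another such site. Moving the coordinates monotonically by these steps, we obtain:

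$(*)$ If $x\in B_r$ is a wall site with vector $\sigma$, then every $y\in B_{3r}$ with $\sigma\cdot(y-x)\in\{0,1\}$ is a wall site with vector $\pm\sigma$.

Suppose that wall sites $x,x'\in B_r$ have vectors $\sigma$ and $\sigma'\ne\pm\sigma$. Choose $i,j$ with $\sigma_i\sigma_j\ne\sigma_i'\sigma_j'$ and put $v=\sigma_i'e_i-\sigma_j'e_j$. Then $\sigma'\cdot v=0$ and $\sigma\cdot v=\pm2$. So some $y=x'+nv$ with $|n|\le r$ satisfies $\sigma\cdot(y-x)\in\{0,1\}$. Applying $(*)$ to both $x$ and $x'$ gives a contradiction at $y$. Therefore there is an $s$ such that all wall sites in $B_r$ have vector $\pm s$.

Now let $x$ and $y=x+s_ie_i-s_je_j$ lie in $B_r$. If $x$ were empty and $y$ occupied, then $x+s_ie_i$ and $x-s_je_j$ would be empty. This contradicts $\sigma(x)=\pm s$. Exchanging the roles of $x$ and $y$, we get $\omega(x)=\omega(y)$. Finally, such steps join any $x\in B_r$ to $(s\cdot x)e_1$ within $B_r$. ∎

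By reflection symmetry, $g_k(w):=f_k(w^s)$ does not depend on $s$.

**Definition 2.3.** The *line energy* is the continuous function
$$K(w):=\sum_{k\ge6}g_k(w)+U^{-3}\big(\mathbf 1_{\{w(0)=w(1)=1\}}+\mathbf 1_{\{w(0)=w(1)=w(2)=0\}}\big).$$
For $\rho\in[0,1]$, let $\kappa(\rho)$ be the minimum of $\nu(K)$ over shift invariant measures of density $\rho$. The function $\kappa$ is convex.

## 3. Proof of the main theorem and its consequences

The proof rests on the next two propositions, which are proved in Sections 6 and 5, respectively. The *line marginal* of an invariant measure $\mu$ is the law of $w_\omega$. It is shift invariant and has the same density as $\mu$.

**Proposition 3.1** (Reduction to a line). *There is an affine function $a$ such that every invariant $\mu$ with line marginal $\nu$ satisfies*
$$e(\mu)\ge a(\rho(\mu))+\nu(K)+U^{-3}D(\mu),$$
*with equality if $D(\mu)=0$.*

Given $\rho=p/q$, put $b(w)=0$ if $w(0)\cdots w(q-1)$ occurs in $w_{\rho,0}$, and $b(w)=1$ otherwise. Every factor of $w_{\rho,0}$ of length $q$ contains $p$ ones. This has two consequences. First, $|\rho(\nu)-\rho|\le\nu(b)$. Second, a word all of whose windows of length $q$ occur in $w_{\rho,0}$ is $q$-periodic, and so it agrees with a translate of $w_{\rho,0}$.

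Set $\delta_n:=(c_0/U)^{2n}$, where $c_0\in(0,1)$ is the absolute constant of Theorem 4.1.

**Proposition 3.2** (Ground states on a line). *Let $\rho\in[\frac13,\frac12]$.*

(a) *The only minimizer of $\nu(K)$ of density $\rho$ is $\nu_\rho$.*

(b) *If $\rho=p/q$, there is $h_0\in\mathbb R$ such that every shift invariant $\nu$, of any density, satisfies*
$$\nu(K)\ge\kappa(\rho)+h_0(\rho(\nu)-\rho)+\frac{\delta_q}{8q^2}\,\nu(b).$$

*Proof of Theorem 1.1.* We use only the function $f$ and the bound (2.3). By particle-hole symmetry we may therefore assume $\rho\le\frac12$.

(a) The words $w_{\rho,\theta}$ contain neither $11$ nor $000$, so $D(\mu_{\rho,s})=0$. The two propositions give
$$e_*(\rho)=a(\rho)+\kappa(\rho)=a(\rho)+\nu_\rho(K).\tag{3.1}$$
They also show that $\mu$ is a ground state of density $\rho$ if and only if $D(\mu)=0$ and its line marginal is $\nu_\rho$. In that case Lemma 2.2 gives $\omega=w_\omega^s$ almost surely, for some $s$.

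If $\rho=\frac12$, all choices of $s$ give the same configuration. If $\rho<\frac12$, the wall sites determine $s$ as a translation invariant function of $\omega$. Conditioned on $s$, the law of $w_\omega$ is shift invariant and absolutely continuous with respect to the ergodic measure $\nu_\rho$. Hence it equals $\nu_\rho$.

(b) Put $h_1=h_0+a'$. The two propositions and (3.1) show that every invariant $\mu$ satisfies
$$e(\mu)-e_*(\rho)-h_1(\rho(\mu)-\rho)\ge\frac{\delta_q}{8q^2}\big(D(\mu)+\nu(b)\big).\tag{3.2}$$
Let $\omega\notin\mathcal G_\rho$ have period $L$ and density $\rho$, and let $\mu$ be uniform on its translates. By Lemma 2.2, $D(\mu)+\nu(b)$ is positive, so it is at least $L^{-d}$. For $\eta\in\mathcal G_\rho$, (2.3) and (3.2) give
$$E_L(\omega)-E_L(\eta)\ge\frac{(c_0/U)^{2q}}{8q^2}-4L^dU\Big(\frac{4d}U\Big)^L.$$
Since $L\ge3q\ge6$, we have $L-1-2q\ge L/6$. The ratio of the first term to the second is thus at least $U^{L/6}C^{-L}>1$. All elements of $\mathcal G_\rho$ are related by symmetries of the torus, so they have the same energy. ∎

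*Proof of Theorem 1.2.* Again let $\rho\le\frac12$. If $\rho=p/q$, then (3.2) and $\nu(b)\ge|\rho(\mu)-\rho|$ show that $|I(\rho)|\ge\delta_q/(4q^2)$.

For irrational densities, (3.1) allows us to work with $\kappa(\rho)=\nu_\rho(K)$. Constants may now depend on $U$. Let $r<r'$ be consecutive Farey fractions of order $N\ge3$ in $[\frac13,\frac12]$. By (2.3), $K$ is within $C2^{-N}$ of a function of $N$ consecutive letters. By Lemma I.1(c), $\kappa$ is then within $C2^{-N}$ of an affine function on $[r,r']$. Let $\sigma$ be the slope of that function.

For $M\ge N$ put $\sigma_M=M^2\big(\kappa(r+M^{-2})-\kappa(r)\big)$. Farey intervals of order $M$ have length at least $M^{-2}$. So the preceding statement, used at the orders $N$ and $M$, gives
$$|\sigma_N-\sigma|\le CN^22^{-N},\qquad|\sigma_{M+1}-\sigma_M|\le CM^22^{-M}.$$
Since $\sigma_M\to\kappa'(r+)$, we get $|\kappa'(r+)-\sigma|\le CN^22^{-N}$. The same holds for $\kappa'(r'-)$.

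Thus all $I(\rho)$ with $r<\rho<r'$ lie in a single interval of length $CN^22^{-N}$. There are at most $N^2$ such intervals. Letting $N\to\infty$ proves both remaining claims. ∎

For $\rho=p/q$, call a site $x$ *bad* if $\omega$ agrees on $x+[-q,q]^d$ with no element of $\mathcal G_\rho$. The elements of $\mathcal G_\rho$ have period $q$ in each direction. So if a box contains no bad site, then $\omega$ agrees with a single element of $\mathcal G_\rho$ on the box enlarged by $q$.

**Corollary 3.3** (Peierls estimate). *Let $\rho=p/q\in[\frac13,\frac23]$ and let $h$ be an interior point of $I(\rho)$. There is $c_h>0$ such that every invariant $\mu$ satisfies*
$$e(\mu)-e_*(\rho)-h(\rho(\mu)-\rho)\ge c_h\,\mu\{0\text{ is bad}\}.$$

*Proof.* We may assume $\rho\le\frac12$. Suppose that $B_{10dq}$ contains no defect, and that all windows of length $q$ of $w_\omega|_{[-dq,dq]}$ occur in $w_{\rho,0}$. Then $0$ is not bad, by Lemma 2.2. Hence $\mu\{0\text{ is bad}\}\le C(d,q)\,(D(\mu)+\nu(b))$, and (3.2) proves the claim for $h=h_1$.

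The left side of the claim is affine in $h$ and nonnegative on $I(\rho)$. Every interior point of $I(\rho)$ is a convex combination of $h_1$, with positive weight, and a point of $I(\rho)$. ∎

## 4. Cutting and rejoining Jacobi matrices

Let $u$ be a finite word with $|u|$ letters, of which $|u|_1$ are ones. For $\varepsilon>0$, let $J[u]$ be the tridiagonal matrix with diagonal entries $-u_i$ and off-diagonal entries $-\varepsilon$. Let $\mathcal E_\varepsilon[u]$ be the sum of its $|u|_1$ lowest eigenvalues.

Given finite, possibly empty, words $x,x',y,y',v$ and a function $\mathcal F$ of finite words, put
$$\Delta\mathcal F:=\mathcal F[x0v0y]+\mathcal F[x'1v1y']-\mathcal F[x0v1y']-\mathcal F[x'1v0y].$$
Passing from the first two words to the last two is called an *exchange*. We write
$$n:=|v|+2,\qquad j:=|v|_1+1,$$
and call $v$ *moderate* if $\frac13\le j/n\le\frac12$. All constants in this section are absolute.

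**Theorem 4.1** (Exchange inequality). *There are $\varepsilon_0,c_0\in(0,1)$ such that*
$$\Delta\mathcal E_\varepsilon\ge(c_0\varepsilon)^{2n-2}$$
*for all $0<\varepsilon\le\varepsilon_0$, all moderate $v$, and all $x,x',y,y'$.*

### 4.1. The determinant of the perturbation

Cut the first word after $x0$ and the second after $x'1$. Let $\mathbf e_0,\mathbf e_1$ be the basis vectors just left of the two cuts, and $\mathbf e_0',\mathbf e_1'$ those just right of them. The exchange adds
$$\varepsilon\big((\mathbf e_0-\mathbf e_1)(\mathbf e_0'-\mathbf e_1')^t+(\mathbf e_0'-\mathbf e_1')(\mathbf e_0-\mathbf e_1)^t\big)$$
to $J[x0v0y]\oplus J[x'1v1y']$. This is the traceless rank two perturbation of [BBL], here for open chains. It moves eigenvalues in both directions, so interlacing alone does not give the sign of $\Delta\mathcal E_\varepsilon$. We therefore compute its determinant. With $P[u]:=\det(J[u]-z)$, define $F$ by
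$$1+F:=\frac{P[x0v1y']\,P[x'1v0y]}{P[x0v0y]\,P[x'1v1y']}.$$

**Lemma 4.2.** *Substitute $z=-1/(1+\zeta)$. If $\varepsilon_0$ is small, then on the annulus $\frac1{16}<|\zeta|<4$,*
$$F=\varepsilon^{2n-2}(1+\zeta)^{2n}\zeta^{-2j}e^{2n\Phi(\zeta)}.$$
*Here $\Phi$ is holomorphic, is real for real $\zeta$, and satisfies $|\Phi|\le C\varepsilon^2$.*

*Proof.* Let $m[u]$ be the upper left entry of $(J[u]-z)^{-1}$, with $m[\emptyset]=0$. For a letter $c$ we have $m[cu]=(-c-z-\varepsilon^2m[u])^{-1}$.

On the annulus, $(-z)^{-1}=1+\zeta$ and $(1+z)^{-1}=(1+\zeta)/\zeta$ have modulus at most $17$. By induction, all $m[u]$ are holomorphic there and bounded by $34$. Moreover,
$$m[0u]=(1+\zeta)\big(1+O(\varepsilon^2)\big),\qquad -m[1u]=\frac{1+\zeta}{\zeta}\big(1+O(\varepsilon^2)\big).\tag{4.1}$$

Write $\tilde u$ for the reversal of $u$. Then $P[\tilde uu']=P[u]P[u'](1-\varepsilon^2m[u]m[u'])$. Put $L_0=m[0\tilde x]$, $L_1=m[1\tilde x']$, $R_0=m[v0y]$ and $R_1=m[v1y']$. We obtain
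$$F=\frac{\varepsilon^2(L_0-L_1)(R_0-R_1)}{(1-\varepsilon^2L_0R_0)(1-\varepsilon^2L_1R_1)}.$$
The recursion for $m$ gives
$$m[cu]-m[cu']=\varepsilon^2m[cu]\,m[cu']\,\big(m[u]-m[u']\big),$$
$$m[0u]-m[1u']=-m[0u]\,m[1u']\,\big(1+\varepsilon^2m[u']-\varepsilon^2m[u]\big).$$
Apply the first identity once for each letter of $v$, and the second to the two remaining differences. Then insert (4.1). The result is $\varepsilon^{2n-2}(1+\zeta)^{2n}\zeta^{-2j}$ times $2n+4$ factors of the form $1+O(\varepsilon^2)$. Each factor is holomorphic and real on the real axis. Let $2n\Phi$ be the sum of their principal logarithms. ∎

### 4.2. The sign of the energy difference

For large $n$, the factor $e^{2n\Phi}$ need not be close to one. However, $\Phi$ is small uniformly in $n$, and this suffices to find a contour on which $F$ is positive.

*Proof of Theorem 4.1.* By Lemma 4.2, $|F|\le C^{2n}\varepsilon^{2n-2}\le\frac12$ on the annulus. The circle $|\zeta|=\frac12$ corresponds to a circle in the $z$-plane that encloses exactly the eigenvalues summed in $\mathcal E_\varepsilon$. The argument principle and integration by parts give
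$$\Delta\mathcal E_\varepsilon=\frac1{2\pi i}\oint\log(1+F)\,dz=\frac1{2\pi i}\oint_{|\zeta|=1/2}\frac{\log(1+F)}{(1+\zeta)^2}\,d\zeta.\tag{4.2}$$
The last integrand is holomorphic on the whole annulus, since $F$ vanishes to order $2n$ at $\zeta=-1$.

Let $\zeta=re^{i\varphi}$ with $\frac18\le r\le2$ and $0<\varphi<\pi$. Put $\alpha=j/n$ and
$$G(\zeta):=\log(1+\zeta)-\alpha\log\zeta+\Phi(\zeta),\qquad\text{so that}\qquad F=\varepsilon^{2n-2}e^{2nG}.$$
The functions $\operatorname{Im}\Phi$ and $\operatorname{Im}(\zeta\Phi')$ vanish at $\varphi=0$ and $\varphi=\pi$. By Cauchy's estimates, both are $O(\varepsilon^2\sin\varphi)$. Hence, for small $\varepsilon_0$,
$$r\,\partial_r\operatorname{Im}G=\operatorname{Im}(\zeta G')=\frac{r\sin\varphi}{|1+\zeta|^2}+O(\varepsilon^2\sin\varphi)\ge\frac{\sin\varphi}{11}.\tag{4.3}$$

Differentiating in $\varphi$ shows that $\arg(1+te^{i\varphi})\le t\varphi/(1+t)$ for $0<t<1$. So $\arg(1+\zeta)\le\varphi/9$ at $r=\frac18$. Using $1+\zeta=\zeta(1+1/\zeta)$, we also get $\arg(1+\zeta)\ge2\varphi/3$ at $r=2$. As $\frac13\le\alpha\le\frac12$, the function $\operatorname{Im}G$ is negative at $r=\frac18$ and positive at $r=2$.

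By (4.3), the equation $\operatorname{Im}G=0$ thus defines a smooth curve $r=r(\varphi)$. On this curve $F>0$, and $dG/d\varphi=\zeta G'\cdot(r'/r+i)$ is real. Dividing by $\zeta G'$ and taking imaginary parts gives
$$-\frac{dG}{d\varphi}=\frac{|\zeta G'|^2}{\operatorname{Im}(\zeta G')}\ge\frac{\sin\varphi}{11}.\tag{4.4}$$

Deform the contour in (4.2) into the part $\varphi_0\le\varphi\le\pi-\varphi_0$ of this curve, its complex conjugate, and two circular arcs of length $O(\varphi_0)$. Integrate by parts and let $\varphi_0\to0$. The boundary terms tend to zero, because $\operatorname{Im}z=\operatorname{Im}\zeta/|1+\zeta|^2$ and the last integrand in (4.2) is bounded. We find
$$\Delta\mathcal E_\varepsilon=\frac{2n}\pi\int_0^\pi\operatorname{Im}z\;\frac F{1+F}\,\Big(-\frac{dG}{d\varphi}\Big)\,d\varphi .$$
The integrand is positive. For $\frac\pi4\le\varphi\le\frac\pi2$ we have $\operatorname{Im}z\ge c$ and $|1+\zeta|\ge\max(1,r)\ge r^\alpha$. There $G\ge-C\varepsilon^2$, and so $F\ge2^{-n}\varepsilon^{2n-2}$. Together with (4.4), this gives $\Delta\mathcal E_\varepsilon\ge c\,2^{-n}\varepsilon^{2n-2}$. Since $n\ge2$, the theorem follows. ∎

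## 5. Proving that the ground states on a line are mechanical

In this section we prove Proposition 3.2. Exchanging the tails of two configurations is the crossing argument of Aubry–Mather theory [AL]. For classical counterparts of the resulting ground states and staircase, see [H, BB, Bo].

Project a closed walk in $\mathbb Z^d$ to $\mathbb Z$ by $x\mapsto s\cdot x$. A closed walk of length $k$ in $\mathbb Z$ has $k/2$ steps in each direction. So the number of its closed lifts with a given starting point is
$$M_k=\int_{[0,2\pi]^d}\big(U\varepsilon(\xi)\big)^k\frac{d\xi}{(2\pi)^d},\qquad\varepsilon(\xi):=U^{-1}\big|e^{i\xi_1}+\dots+e^{i\xi_d}\big|.$$
For a finite word $u$, define
$$\mathcal K[u]:=\sum_{|\gamma|\ge6}M_{|\gamma|}W(\gamma,u)+U^{-3}\,\#\{\text{occurrences of }11\text{ and }000\text{ in }u\},$$
where $\gamma$ runs over closed walks in $\{1,\dots,|u|\}$. If $w$ extends $u$, then by (2.3) the difference between $\mathcal K[u]$ and $\sum_{i=1}^{|u|}K(T^iw)$ is bounded independently of $u$ and $w$.

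**Lemma 5.1.** *For moderate $v$ we have $\Delta\mathcal K\ge\delta_n$.*

*Proof.* A term cancels in $\Delta\mathcal K$ unless it involves the whole central block of $n$ letters. A closed walk of length at most four involves at most three letters. For $n\ge4$, the expansion (2.2) on a path therefore gives
$$\Delta\mathcal K=U\int\Delta\mathcal E_{\varepsilon(\xi)}\,\frac{d\xi}{(2\pi)^d}\ge U\Big(\frac{c_0}U\Big)^{2n-2}M_{2n-2}\ge\delta_n .$$
Here we used Theorem 4.1 with $\varepsilon(\xi)\le d/U\le\varepsilon_0$, and $M_{2n-2}\ge1$.

The remaining moderate words are $v=\emptyset$ and $v=0$. In these cases the exchange removes an occurrence of $11$ or of $000$, respectively, and creates neither. The walks contribute $O(U^{-5})$ by (2.3). So $\Delta\mathcal K\ge\frac12U^{-3}\ge\delta_n$. ∎

To obtain part (b) of the proposition, we treat a perturbation of $K$ at the same time. Fix $p/q\in[\frac13,\frac12]$ with its function $b$, and let
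$$K_\lambda:=K-\lambda b,\qquad0\le\lambda\le\frac{\delta_q}{8q^2}.$$
Define $\mathcal K_\lambda$ and $\kappa_\lambda$ accordingly. The function $\kappa_\lambda$ is convex and lower semicontinuous on $[0,1]$, hence continuous.

The perturbation does not affect $\Delta\mathcal K$ if $n>q$. If $n\le q$, it lowers $\Delta\mathcal K$ by at most $2q\lambda\le\delta_n/2$. So $\Delta\mathcal K_\lambda\ge\delta_n/2$ for every moderate $v$.

**Lemma 5.2.** *For every shift invariant $\nu$ and every moderate $v$,*
$$\nu(K_\lambda)\ge\kappa_\lambda(\rho(\nu))+\frac{\delta_n}{4n}\min\{\nu[0v0],\nu[1v1]\}.$$

*Proof.* Measures on periodic orbits are weakly dense among the invariant measures, and both sides are continuous in $\nu$. So assume that $\nu$ is periodic, and let $t$ denote the minimum on the right.

Take two copies of a segment whose length $L$ is a multiple of the period. Mark $Lt/n-O(1)$ disjoint occurrences of $0v0$ in the first copy, and equally many of $1v1$ in the second. Perform exchanges at the marked pairs from left to right. After each exchange, the unused occurrences of $0v0$ lie in one word and those of $1v1$ in the other, so the process can continue.

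Each exchange lowers the total of $\mathcal K_\lambda$ by at least $\delta_n/2$. Concatenate the two final words and repeat the result periodically. This gives a measure of density $\rho(\nu)$, and therefore
$$2L\,\kappa_\lambda(\rho(\nu))\le2L\,\nu(K_\lambda)-\frac{\delta_n}2\cdot\frac{Lt}n+O(1).$$
Let $L\to\infty$. ∎

**Lemma 5.3.** *Let $\nu$ minimize $\nu(K_\lambda)$ at density $\varrho$.*

(a) *If $\varrho>\frac12$, then $\nu[00]=0$ and $\nu[11]=2\varrho-1$.*

(b) *If $\varrho<\frac13$, then $\nu[11]=\nu[101]=0$ and $\nu[000]=1-3\varrho$.*

(c) *If $\frac13\le\varrho\le\frac12$, then $\nu=\nu_\varrho$.*

*Proof.* By Lemma 5.2, $\nu[0v0]\,\nu[1v1]=0$ for every moderate $v$. Every invariant measure satisfies $\nu[00]-\nu[11]=1-2\varrho$. If $\nu[11]=0$, it also satisfies $\nu[101]-\nu[000]=3\varrho-1$. Taking $v=\emptyset$ and $v=0$ proves (a) and (b). It also gives $\nu[11]=\nu[000]=0$ in case (c).

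In case (c), suppose that $0v0$ and $1v1$ both have positive frequency for some word $v$. Then $v$ begins with $01$. The $j$ distances between consecutive ones in $1v1$ lie in $\{2,3\}$. The first of them is $2$, and their sum is $n-1$. Thus $2j+1\le n\le3j$, so $v$ is moderate, a contradiction. Now Lemma I.1(a) gives $\nu=\nu_\varrho$. ∎

*Proof of Proposition 3.2.* Part (a) is Lemma 5.3(c) with $\lambda=0$.

For (b), let $v$ be the word associated with $\rho=p/q$ in Lemma I.1(b). It has $n=q$ and $j=p$, so it is moderate. For small $t>0$, any minimizers $\nu^\pm$ of $K_\lambda$ at the densities $\rho\pm t$ satisfy
$$\nu^+[1v1]\ge qt,\qquad\nu^-[0v0]\ge qt,\qquad\nu^\pm(b)\le q^2t.\tag{5.1}$$
For densities in $[\frac13,\frac12]$ this follows from Lemmas 5.3(c) and I.1(b). For the densities $\frac12+t$ and $\frac13-t$ it follows from Lemma 5.3(a) and (b).

First take $\lambda=0$ and apply Lemma 5.2 to $\frac12(\nu^++\nu^-)$. This gives
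$$\kappa(\rho+t)+\kappa(\rho-t)-2\kappa(\rho)\ge\delta_qt/4 .$$
So $\kappa'$ jumps by at least $\delta_q/4$ at $\rho$. Let $h_0$ be the midpoint of the jump.

Next take $\lambda=\delta_q/(8q^2)$. By (5.1), for small $t>0$,
$$\kappa_\lambda(\rho\pm t)\ge\kappa(\rho\pm t)-\delta_qt/8\ge\kappa(\rho)\pm h_0t .$$
Moreover, $\kappa_\lambda(\rho)=\kappa(\rho)$ by Lemma 5.3(c). By convexity, $\kappa_\lambda(\varrho)\ge\kappa(\rho)+h_0(\varrho-\rho)$ for all $\varrho\in[0,1]$. This is the claim. ∎

## 6. Proving the reduction to a line

*Proof of Proposition 3.1.* Write $\rho=\rho(\mu)$. At second order, each bond with exactly one occupied end contributes $-1/U$. Hence
$$\mu(f_2)=(2D_1-2d\rho)/U.$$

Consider a closed walk of length four with no two cyclically consecutive sites occupied. By (2.2),
$$4U^3W=-m+4\big(\omega(x_1)\omega(x_3)+\omega(x_2)\omega(x_4)\big).$$
The other walks have expected number $O(D_1)$ per site. The number of two-step paths from $0$ to $y$ is $2d$ for $y=0$, two for $y=\pm e_i\pm e_j$ with $i\neq j$, and one for $y=\pm2e_i$. Summing over the walks gives
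$$U^3\mu(f_4)=\text{const}\cdot\rho+16P+4P'+O(D_1).$$
Here $P$ and $P'$ are the expected numbers, per site, of unordered pairs of ions at Euclidean distance $\sqrt2$ and $2$.

Consider a unit square, or three consecutive collinear sites, containing no two neighbouring ions. The number of pairs of ions in it equals the number of its ions minus one, plus one if it is empty. Therefore
$$P=\binom d2(4\rho-1)+D_2+O(D_1),\qquad P'=d(3\rho-1)+D_3+O(D_1).$$
For a suitable affine function $a$, it follows that
$$\mu(f_0+f_2+f_4)-a(\rho)=\frac{2D_1}U+\frac{16D_2+4D_3+O(D_1)}{U^3}\ge\frac{4D(\mu)}{U^3}.\tag{6.1}$$

For $k\ge6$, Lemma 2.2 shows that $f_k(\omega)=g_k(w_\omega)$ unless $B_{5k}$ contains a defect. By (2.3),
$$\sum_{k\ge6}|\mu(f_k)-\nu(g_k)|\le D(\mu)\sum_{k\ge6}2U\Big(\frac{4d}U\Big)^k(10k+1)^d\le CU^{-5}D(\mu).\tag{6.2}$$
Finally, $\nu[11]+\nu[000]\le D(\mu)$. Combining this with (6.1) and (6.2) gives
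$$e(\mu)-a(\rho)-\nu(K)\ge(3-CU^{-2})\,U^{-3}D(\mu).$$
If $D(\mu)=0$, all error terms vanish and the left side is zero. ∎

## 7. Gibbs states at low temperature

We deduce Theorem 1.3 from Corollary 3.3 by the Pirogov–Sinai method, in the form of [Z, BI]. We give the argument because the interaction has infinite range, while $c_h$ may be very small.

Fix $\rho=p/q$ and $h$, and write $\mathcal G=\mathcal G_\rho$. Constants may now depend on $d,U,q,h$. The symbol $o(1)$ refers to $\beta\to\infty$.

### 7.1. Splitting the interaction

Apply (2.1) to $\phi(z)=-\beta^{-1}\log(1+e^{-\beta(z+U/2)})$. On $\mathcal C$, its derivative differs from the one used for (2.2) by at most $2e^{-\beta U/4}$. Also, $\phi(-U)-\phi(0)=-U/2$. So (1.1) is proportional to $e^{-\beta\mathcal H}$, where
$$\mathcal H=-(U+h)\sum_x\omega(x)+\sum_\gamma W_\beta(\gamma,\omega),\qquad|W_\beta-W|\le Ue^{-\beta U/4}\Big(\frac4U\Big)^{|\gamma|}.\tag{7.1}$$
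On $\mathbb Z^d$, this is the interaction meant in Theorem 1.3.

Let $\ell$ be the least integer with $\ell\ge\beta^{1/(2d)}$ and $\ell\equiv1\pmod q$. Tile $\mathbb Z^d$ by the *blocks* $\ell y+[0,\ell)^d$, $y\in\mathbb Z^d$. Two blocks are *adjacent* if they touch, possibly only at a corner. Consider the group generated by the translations in $\ell\mathbb Z^d$ and the reflections $x_i\mapsto-1-x_i$, $i\ge2$. It preserves the tiling and acts transitively on $\mathcal G$.

Let $u:=-h\omega(0)+\sum_{k\le\ell}f_k$. The average
$$q^{-2d}\sum_{y,y'\in[0,q)^d}u\circ T^{y-y'}$$
is reflection invariant and constant on $\mathcal G$. Subtract this constant and call the result $\bar u$. For large $\beta$ it has range at most $\ell$.

Define $\bar f_k$ in the same way for $k>\ell$. It vanishes unless $[-k/2,k/2]^d$ contains a bad site. So $\sum_{k>\ell}|\mu(\bar f_k)|=o(1)\,\mu\{0\text{ is bad}\}$, uniformly in $\mu$. For large $\beta$, Corollary 3.3 then gives $\mu(\bar u)\ge\frac12c_h\,\mu\{0\text{ is bad}\}$.

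Let $\omega$ agree with an element of $\mathcal G$ outside a finite set. Apply the last inequality to a periodic repetition of $\omega$ whose period is a large multiple of $q$. This gives
$$\sum_x\bar u(T^x\omega)\ge\tfrac12c_h\,\#\{\text{bad sites of }\omega\}.\tag{7.2}$$

Up to a constant, we now have
$$\beta\mathcal H=\beta\sum_x\bar u\circ T^x+\sum_S\Psi_S .$$
Here $S$ runs over finite connected sets of blocks. The term $\Psi_S$ is the sum of $\beta(W_\beta-\mathbf 1_{|\gamma|\le\ell}W)$ over the walks that meet exactly the blocks of $S$.

A walk of length $k$ meets at most $2^d(1+k/\ell)$ blocks. So walks with $k\le\ell$ contribute only if $|S|\le2^{d+1}$, and by (7.1) they contribute at most $C\beta\ell^de^{-\beta U/4}$. Longer walks have $k\ge2^{-d-1}\ell|S|$, and they contribute at most $C\beta\ell^d|S|e^{-c\ell|S|}$. Therefore
$$\|e^{-\Psi_S}-1\|_\infty\le e^{-2\tau_1|S|},\qquad\text{where }\tau_1\to\infty\text{ as }\beta\to\infty.\tag{7.3}$$

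### 7.2. Contours

A block is *correct* with *label* $\eta\in\mathcal G$ if $\omega=\eta$ on it and on all adjacent blocks. Adjacent correct blocks have the same label, and $\bar u(T^x\omega)=0$ for $x$ in a correct block.

For a finite set $V$ of blocks with connected complement, put
$$Z_\eta(V):=\sum_\omega\exp\Big(-\beta\sum_x\bar u(T^x\omega)-\sum_{S\subseteq V}\Psi_S(\omega)\Big)>0 .$$
The sum runs over those $\omega$ for which all blocks outside $V$ are correct with label $\eta$. Let $P_V^\eta$ be the associated probability measure. The interaction is absolutely summable, so weak limit points of $P_V^\eta$ along cubes increasing to $\mathbb Z^d$ are Gibbs states.

Expand $\prod_S\big(1+(e^{-\Psi_S}-1)\big)$ as a sum over families of sets $S$. For each term, form the union of the chosen sets and the incorrect blocks. Its connected components $Y$ are the *contours*.

For each component $Q$ of the complement of $Y$, the blocks of $Q$ adjacent to $Y$ form a connected set [T]. These blocks are correct, so they share a label $\eta_Q$. The finite components $Q$ form the *interior* of $Y$.

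The weight of a term factorizes over its contours. Let $z(Y,(\eta_Q))$ be the sum of the factors of $Y$ over all configurations and families that produce $Y$ with these labels.

To bound this sum, extend $\omega|_Y$ by the labels. If $Y'\subseteq Y$ is the set of incorrect blocks, the extension has at least $3^{-d}|Y'|$ bad sites. An incorrect block has $2^{\ell^d}$ possible configurations, and a correct block has at most $|\mathcal G|$. The labels are determined by $\omega|_Y$. By (7.3), the families covering $Y\setminus Y'$ have total absolute weight at most $e^{|Y|-\tau_1|Y\setminus Y'|}$.

By (7.2), the absolute values of all terms belonging to $Y$, for all labels together, therefore sum to at most
$$\sum_{Y'\subseteq Y}\Big(2^{\ell^d}e^{-\beta c_h3^{-d}/2}\Big)^{|Y'|}\,(e|\mathcal G|)^{|Y|}\,e^{-\tau_1|Y\setminus Y'|}\le e^{-\tau|Y|}.\tag{7.4}$$
Here $\tau\to\infty$, because $\ell^d=O(\sqrt\beta)$.

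*Proof of Theorem 1.3.* For an interior component $Q$ of $Y$, let $Q^\circ$ consist of its blocks not adjacent to $Y$. The complement of $Q^\circ$ is connected. Define
$$z_\eta(Y):=\sum z(Y,(\eta_Q))\prod_{Q\text{ interior}}\frac{Z_{\eta_Q}(Q^\circ)}{Z_\eta(Q^\circ)},$$
where the sum is over the labellings with exterior label $\eta$. Sum over the outermost contours first, and iterate in their interiors. This expresses $Z_\eta(V)$ as the partition function of a gas of disjoint, non-adjacent sets $Y\subseteq V$ with weights $z_\eta(Y)$. We claim that
$$|z_\eta(Y)|\le e^{-(\tau-1)|Y|}.\tag{7.5}$$

Replace the weights that violate (7.5) by zero, and let $\widehat Z_\eta$ be the resulting partition functions. For large $\tau$, the Kotecký–Preiss theorem [KP] expresses the logarithm of any partition function with these weights as a sum over clusters. It also shows that the absolute weights of the clusters covering a given block, multiplied by $e^{\text{size}}$, sum to $o(1)$.

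Distribute the weight of each cluster equally among its blocks. This gives
$$\log\widehat Z_\eta(V)=\sum_{y\in V}\pi_\eta(y)+o(1)|\partial V|,$$
where $\pi_\eta=o(1)$ is $q$-periodic in each direction. By the symmetries of Section 7.1, the mean of $\pi_\eta$ does not depend on $\eta$. Hence
$$|\log\widehat Z_{\eta'}(V)-\log\widehat Z_\eta(V)|=o(1)|\partial V|.$$

Now use induction on the size of the interior of $Y$. Contours in $Q^\circ$ have smaller interiors, so $\widehat Z=Z$ on $Q^\circ$ for every label. Since $\sum_Q|\partial Q^\circ|\le C|Y|$, the product of the ratios in $z_\eta(Y)$ is at most $e^{|Y|}$. Together with (7.4), this proves (7.5).

If $\omega(x)\ne\eta(x)$, then $x$ lies in an outermost contour $Y$ or in its interior. Fix this $Y$. The sums over the interior components are sums of positive Boltzmann weights, so imposing $\omega(x)\ne\eta(x)$ can only decrease them. The contribution of $Y$ to the probability is therefore at most
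$$e^{-(\tau-1)|Y|}\,\Xi_Y/Z_\eta(V)$$
in absolute value. Here $\Xi_Y$ is the partition function of the gas without the sets that meet, touch or surround $Y$. The cluster bound gives $\Xi_Y/Z_\eta(V)\le e^{|Y|}$.

At most $C^n$ connected sets of $n$ blocks contain or surround $x$. Thus, uniformly in $V$ and $x$,
$$P_V^\eta\{\omega(x)\ne\eta(x)\}\le\sum_{n\ge1}C^ne^{-(\tau-2)n}=o(1).$$
Any limit point of the measures $P_V^\eta$ is the required Gibbs state. For $\rho\ne\frac12$, the set $\mathcal G$ consists of $q$ translates in each of the $2^{d-1}$ directions, which gives the stated count. ∎

## Appendix I. Mechanical words

The following facts are standard; see [Lo, Ch. 2] for background.

**Lemma I.1.**

(a) *Let $\nu$ be shift invariant of density $\rho$. If $\nu[0v0]\,\nu[1v1]=0$ for every word $v$, then $\nu=\nu_\rho$.*

(b) *Let $\rho=p/q\in(0,1)$ and $v=w_{\rho,0}(1)\cdots w_{\rho,0}(q-2)$. Then $|v|_1=p-1$, and for $0<t<q^{-2}$,*
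$$\nu_{\rho+t}[1v1]\ge qt,\qquad\nu_{\rho-t}[0v0]\ge qt,\qquad\nu_{\rho\pm t}(b)\le q^2t .$$

(c) *If $|u|\le N$, then $\rho\mapsto\nu_\rho[u]$ is affine between consecutive Farey fractions of order $N$.*

*Proof.* (a) By [Lo, Prop. 2.1.3], a set of words that is closed under taking factors and contains no pair $0v0$, $1v1$ is balanced. This means that the numbers of ones in any two of its words of equal length differ by at most one.

Define $S_k(w)$ for $k\in\mathbb Z$ by $S_0=0$ and $S_{k+1}-S_k=w(k)$. Almost surely $S_k$ takes at most two consecutive values, and its mean is $k\rho$. Hence $|S_k-k\rho|<1$. The function $\theta(w):=\sup_k(S_k(w)-k\rho)$ takes values in $[0,1]$ and satisfies
$$\theta(Tw)=\theta(w)+\rho-w(0).$$
So the law of $\theta\bmod1$ is invariant under rotation by $\rho$. If $\rho\notin\mathbb Q$, this law is Lebesgue measure. If $\rho=p/q$, then $\theta$ takes values in $\{0,\frac1q,\dots,\frac{q-1}q\}$ and is uniform there. In both cases $\theta<1$ almost surely. Thus $w=w_{\rho,\theta(w)}$, and $\nu=\nu_\rho$.

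(b) The word $w_{\rho,0}(0)\cdots w_{\rho,0}(q-1)$ equals $0v1$ and has $p$ ones. Compare the numbers $\lfloor n(\rho\pm t)+\theta\rfloor$ with $\lfloor n\rho\rfloor$ for $0\le n\le q$.

For the plus sign and $\theta\in(-qt,0)$, they differ only at $n=0$, which produces $1v1$. For the minus sign and $\theta\in(0,qt)$, they differ only at $n=q$, which produces $0v0$. Finally, $\lfloor n(\rho\pm t)+\theta\rfloor\ne\lfloor n\rho+\theta\rfloor$ has probability at most $nt$. Summing over $0\le n\le q$ gives the bound on $b$.

(c) The points $-n\rho$, $0\le n\le N$, cut the circle into arcs. The word $w_{\rho,\theta}(0)\cdots w_{\rho,\theta}(N-1)$ is determined by the arc containing $\theta$. Between consecutive Farey fractions of order $N$, no two of these points collide. So each arc keeps its word, and its length is affine in $\rho$. ∎
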